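\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Two nodal domains on surfaces]{Two nodal domains for all higher eigenfunctions of a line density on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact connected surface, and for every conformal structure, we construct a mass distribution along a simple closed curve whose eigenvalues are all simple and whose eigenfunctions, after the first, all have exactly two nodal domains. The curve and the density may have any prescribed finite smoothness. Hoffmann-Ostenhof's question of whether nodal counts must be unbounded thus has a negative answer for eigenvalues of measures in dimension two. As a consequence, for every $N$ each conformal class contains a smooth metric whose Laplace eigenfunctions $u_2,\ldots,u_N$ all have two nodal domains. The question for the entire spectrum of one smooth metric is not settled here.
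\end{abstract}

\maketitle

\section{Introduction}

A question of T.~Hoffmann-Ostenhof~\cite{owr} asks whether the number $\nu(u_k)$ of nodal domains of the $k^{\rm th}$ eigenfunction of the Laplacian must be unbounded as $k$ goes to infinity. Courant's theorem~\cite{cohi} and orthogonality give $2\leq\nu(u_k)\leq k$ for $k\geq2$, and the upper bound was improved for large $k$ by Pleijel~\cite{plei}. The lower bound is attained along a subsequence by the spherical harmonics of Stern and Lewy~\cite{behe,lewy}. The issue is whether it can be attained at every index.

For surfaces, the known results point towards growth. It has been proved for arithmetic examples~\cite{grs,jaju,zenz}, in the first of these papers under the Lindel\"of hypothesis, and for negatively curved surfaces with a separating reflection~\cite{juze1}. These proofs find many sign changes on a curve fixed by a symmetry and turn them into nodal domains by Euler's formula.

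In the other direction, Jung and Zelditch~\cite{juze2,juze3} showed that for generic bundle metrics on non-trivial circle bundles, every eigenfunction which is not invariant under the circle has two nodal domains; see also~\cite{cjls}. This needs dimension at least three, and leaves out the infinitely many invariant eigenfunctions. They also gave an eigenbasis of a flat three-torus whose non-constant elements have two nodal domains, by making choices inside multiple eigenspaces.

In this note we consider the question in dimension two, for simple spectrum and with no exceptional indices. Since the Dirichlet integral is conformally invariant, a metric in a given conformal class enters the eigenvalue problem only through its area measure. The problem therefore extends to more general measures, as is usual in spectral optimization~\cite{gkl,koka}. We show that for these the answer is negative, already when the measure is a positive density on a regular closed curve. For smooth metrics it follows that no index $N$, even one depending on the surface and its conformal class, forces a third nodal domain among the first $N$ eigenfunctions.

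We stress that our smooth metrics depend on $N$. We do not decide whether a single smooth metric can have bounded nodal count.

\section{Main result}

Let $M$ be a smooth compact connected surface with a conformal structure. It need not be orientable and may have a smooth boundary. Given a measure $\mu$ on $M$, we look for $u\in\mathcal V$ such that
\begin{equation}\label{eig}
\int_M\nabla u\cdot\nabla v\,dA=\lambda\int_M uv\,d\mu\qquad\mbox{for all }v\in\mathcal V.
\end{equation}
Here $\mathcal V=H^1(M)$ for the closed and Neumann problems, and $\mathcal V=H^1_0(M)$ for the Dirichlet problem. If $\mu$ is the area measure of a metric in the conformal class, this is the eigenvalue problem for its Laplace--Beltrami operator.

We call $\mu$ a \emph{line density of class $C^\ell$} if it is the image of Lebesgue measure on $\T=\R/2\pi\Z$ under a $C^\ell$ embedding into the interior of $M$. The trace map $\mathcal V\to L^2(\mu)$ is then compact, so~(\ref{eig}) has a discrete spectrum $\lambda_1\leq\lambda_2\leq\cdots$. The eigenfunctions $u_k$ are continuous, and their nodal domains are the components of $\{u_k\neq0\}$ in the interior of $M$.

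\begin{theorem}\label{t1}
Let $U$ be a conformal coordinate disc in the interior of $M$, and let $\ell\geq2$ be an integer. There is a line density of class $C^\ell$ supported in $U$ such that all eigenvalues of~(\ref{eig}) are simple and, for every $k\geq2$, the eigenfunction $u_k$ has exactly two nodal domains and its nodal set lies in $U$. If $M$ has a boundary, the same density works for Dirichlet and Neumann conditions.
\end{theorem}

The eigenvalues in our example satisfy $|\lambda_k-2\lfloor k/2\rfloor|<1$, so they grow linearly, as those of a smooth surface do. Smoothing the measure gives the following.

\begin{corollary}\label{c2}
For every $N$, every conformal class on $M$ contains a smooth metric whose first $N$ Laplace eigenvalues are simple and for which each of $u_2,\ldots,u_N$ has exactly two nodal domains, separated by one contractible simple closed curve in the interior of $M$. If $M$ has a boundary, the same metric works for Dirichlet and Neumann conditions.
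\end{corollary}

For $u_2$ on the disc, metrics with a closed nodal line were found by Freitas~\cite{frei}. In his examples the low eigenfunctions have the largest possible count, $\nu(u_k)=k$.

To describe the proof, consider the uniform measure on the equator of the sphere. Apart from the constants it has no rotationally invariant eigenfunctions. The others equal $\cos(mt+\alpha)$ on the equator and have $2m$ nodal sectors meeting at the poles. If a perturbation joins the positive sectors in one hemisphere and the negative sectors in the other, two nodal domains remain. This way of opening the nodal set is due to Stern and Lewy~\cite{behe,lewy}.

The difficulty is to achieve it for all $m$ with one perturbation. We give the curve a weak singularity at a single point. Each eigenfunction then acquires a tail of size $m^{-n}$, for a fixed $n$, which is essentially a multiple of the Poisson kernel at that point. It thus has one sign on each side of the curve, and the two signs are opposite. A second, weaker singularity splits the double eigenvalues and selects phases $\alpha$ for which the tail does not vanish.

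\section{Line densities}\label{dens}

Fix an integer $n\equiv1\pmod 4$ with $n\geq\max\{9,2\ell+3\}$. Throughout, $\eps>0$ is small, and $c,C$ are positive constants independent of $\eps$ and of all frequencies. We write $\jb j=1+|j|$ and $e_j(t)=e^{ijt}$, and use normalized measure for Fourier coefficients and inner products on $\T$.

For odd $p$ let $\eta_p(t)=|\sin(t/2)|^p$. This function is even, of class $C^{p-1}$ and piecewise smooth, and its $p^{\rm th}$ derivative jumps at $0$. The operator $\prod_{q=1,3,\ldots,p}(\partial_t^2+q^2/4)$ maps it to a non-zero multiple of the Dirac mass at $0$. Hence its Fourier coefficients are real and
\begin{equation}\label{coef}
c\jb j^{-p-1}\leq|\hat\eta_p(j)|\leq C\jb j^{-p-1},\qquad j\in\Z .
\end{equation}
Define two diffeomorphisms of $\T$ by
\[
\psi_\pm(t)=t+\phi_\pm(t),\qquad\phi_\pm=\pm\eps\eta_n+\eps^{3/2}\eta_{n+4},
\]
and let $\cyl=\{z=x+iy:x\in\T,\ y\geq0\}$.

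\subsection*{The curve}
We weld two copies of $\cyl$ by identifying $\psi_+(t)$ with $\psi_-(t)$. To check the regularity of the resulting curve, take a smooth cut-off $\chi$ equal to $1$ near $0$ and put
\[
W_\pm(t+i\tau)=t+i\tau+\chi(\tau)\sum_{j=0}^{\ell+1}\frac{(i\tau)^j}{j!}\phi_\pm^{(j)}(t),\qquad\pm\tau\geq0 .
\]
For small $\eps$ these are diffeomorphisms of the two halves of $\T\times\R$. Near $\tau=0$ we have
\[
\bar\partial W_\pm=\frac{(i\tau)^{\ell+1}}{2(\ell+1)!}\phi_\pm^{(\ell+2)}(t),
\]
so their Beltrami coefficients together form a small, compactly supported $C^\ell$ function. By the existence and Schauder regularity theorems for the Beltrami equation~\cite[Chapters 5 and 15]{aim}, it is the coefficient of a $C^\ell$ diffeomorphism $F:\T\times\R\to\mathbb C\setminus\{0\}$ sending the upper end to $0$. Then
\[
F_+(z)=F(W_+^{-1}(z)),\qquad F_-(z)=F(W_-^{-1}(\bar z)),\qquad z\in\cyl,
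\]
give conformal coordinates, of opposite orientations, inside and outside the curve $\Gamma=F(\T)$. Moreover $F_\pm(\psi_\pm(t))=F(t)$.

Set $Y=\eps^{-2}$ and identify $U$ with the unit disc. After multiplying $F$ by a small constant, we may assume that $F_-(\{y\leq Y\})\subset U$. We take $\mu$ to be the image of $dt$ under $F$, and use $z$ as a coordinate both inside $\Gamma$ and in this outer collar.

For a function $f(t)$ on $\Gamma$, let $E_\pm f$ be the bounded harmonic function on $\cyl$ with boundary values $f\circ\psi_\pm^{-1}$, that is,
\begin{equation}\label{pois}
E_\pm f(z)=\frac1{2\pi}\int_0^{2\pi}P(z,s)f(\psi_\pm^{-1}(s))\,ds,\qquad
P(z,s)=\frac{\sinh y}{\cosh y-\cos(s-x)} .
\end{equation}
Substituting $s=\psi_\pm(t)$ and integrating by parts $n$ times, with a boundary term only at the last step, gives
\begin{equation}\label{crude}
\max_{y=1}|E_\pm e_j|\leq C\jb j^{-n}.
\end{equation}

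\subsection*{The rest of the surface}
The harmonic extension of $f$ inside $\Gamma$ is $E_+f$. Let $\widetilde Ef$ be its harmonic extension to the part of $M$ outside $\Gamma$, with the chosen condition on $\partial M$. In the collar put $Sf=\widetilde Ef-E_-f$. We claim that, for continuous $f$,
\begin{equation}\label{outer}
|Sf(z)|\leq4\eps^2y\,\max_{y=1}|E_-f|,\qquad0\leq y\leq Y .
\end{equation}
Indeed, let $b$ and $b'$ be the maxima of $|E_-f|$ and $|\widetilde Ef|$ on $y=1$. By the maximum principle $|Sf|\leq b+b'$ on $y=Y$. Since $Sf=0$ on $y=0$, it follows that $|Sf|\leq(b+b')y/Y$. At $y=1$ this gives $b'\leq b+(b+b')/Y$, so $b'\leq3b$ and~(\ref{outer}) follows.

\subsection*{Reduction to the circle}
A solution of~(\ref{eig}) is the harmonic extension of its trace $f$. Thus~(\ref{eig}) is equivalent to $Af=\lambda f$, where $A$ is the real self-adjoint operator on $L^2(\T)$ for which $2\pi(Af,f)$ is the Dirichlet integral of the extension over $M$. As for the planar Steklov problem~\cite{edwa}, we compare $A$ with the multiplier $|D|e_j=|j|e_j$. Write
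\[
A=2|D|+K,\qquad K_{lj}=(Ke_j,e_l).
\]

\begin{lem}\label{matrix}
For all $j,l\in\Z$ and $m\geq1$,
\begin{gather}
|K_{lj}|\leq C\eps^{3/2}\jb j^{-n}\jb l^{-3},\label{k1}\\
|K_{mm}|+|K_{m,-m}-i\gamma_m|\leq C\eps^2m^{-n-3},\label{k2}
\end{gather}
where $\gamma_m$ is real and $|\gamma_m|\geq c\,\eps^{3/2}m^{-n-3}$.
\end{lem}

\begin{proof}
By Green's formula, replacing $E_-$ by $\widetilde E$ adds to $A$ the operator
\[
f\mapsto-\psi_-'\cdot(\partial_ySf)\circ\psi_- .
\]
By~(\ref{crude}),~(\ref{outer}) and odd reflection of $Se_j$ across $y=0$, the image of $e_j$ has $C^3$ norm at most $C\eps^2\jb j^{-n}$. The matrix entries of this operator are therefore $O(\eps^2\jb j^{-n}\jb l^{-3})$.

It remains to consider the energies of $E_\pm f$. The classical formula for the energy of a harmonic extension, which follows from $-\log|2\sin(x/2)|=\sum_{j\geq1}j^{-1}\cos jx$, reads
\[
\int_\cyl|\nabla E_\pm f|^2=-\frac1\pi\iint f'(t)\overline{f'(s)}\,
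\log\Big|2\sin\frac{\psi_\pm(t)-\psi_\pm(s)}2\Big|\,dt\,ds .
\]
For a function $\phi$ on $\T$ set
\[
b[\phi]=\frac{\phi(t)-\phi(s)}2,\qquad a[\phi]=b[\phi]\cot\frac{t-s}2,
\]
and let $\Phi(a,b)=\log(\cos b+ab^{-1}\sin b)$. The addition formula for the sine gives
\begin{equation}\label{kl}
K_{lj}=-2jl\,\hat L(-j,l)+O(\eps^2\jb j^{-n}\jb l^{-3}),\qquad
L=\sum_\pm\Phi(a[\phi_\pm],b[\phi_\pm]).
\end{equation}

Represent $t,s$ in $[-\pi,\pi]$. Let $\mathcal S^p$ consist of the functions $g$ on $\T^2\setminus\{0\}$ for which $\partial_t^q\partial_s^rg$ is continuous when $q,r\leq n-1$, and which are smooth on $ts\neq0$ and satisfy there
\[
|\partial_t^q\partial_s^rg|\leq C_{qr}(|t|+|s|)^{p-q-r}\qquad\mbox{for all }q,r\geq0 .
\]
Both $a[\eta_p]$ and $b[\eta_p]$ belong to $\mathcal S^{n-1}$ for odd $p\geq n$. This only needs checking for $a[\eta_p]$ near the origin. Where $ts>0$ it coincides with a smooth function vanishing to order $p-1$, and where $ts<0$ we have $|t-s|=|t|+|s|$.

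Now $\mathcal S^p\mathcal S^{p'}\subset\mathcal S^{p+p'}$, and $\Phi(a,b)-a$ is analytic and vanishes to second order at the origin. The terms $\pm\eps a[\eta_n]$ cancel in $L$, so
\[
L=2\eps^{3/2}a[\eta_{n+4}]+\eps^2g_\eps,
\]
with $g_\eps$ bounded in $\mathcal S^{2n-2}$. As $2n-2\geq n+5$, the piecewise derivatives of $g_\eps$ of order at most $n+5$ are uniformly bounded. Integrate by parts four times in $s$ and then $n+1$ times in $t$, the last step producing a bounded jump term. We obtain
\[
|jl\,\hat g_\eps(-j,l)|\leq C\jb j^{-n}\jb l^{-3}.
\]

Finally, for $j\geq1$,
\[
a[e_j]=\frac i2\big(e^{ijt}+e^{ijs}\big)+i\sum_{q=1}^{j-1}e^{iqt+i(j-q)s}.
\]
Hence for $q,r\geq1$ the Fourier coefficients of $a[\eta_{n+4}]$ at $\pm(q,r)$ equal $\pm i\hat\eta_{n+4}(q+r)$, while those at $\pm(q,-r)$ vanish. Inserting this in~(\ref{kl}) and using~(\ref{coef}) proves the lemma, with $\gamma_m=4\eps^{3/2}m^2\hat\eta_{n+4}(2m)$.
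\end{proof}

\section{Proof of Theorem~\ref{t1}}

By~(\ref{k1}) we have $\|K\|\leq C\eps^{3/2}<1/2$. So $A$ has one eigenvalue within $1/2$ of $0$, two within $1/2$ of $2m$ for each $m\geq1$, counted with multiplicity, and no others. We first describe the eigenfunctions on the curve.

\begin{lem}\label{trace}
For small $\eps$ all eigenvalues of $A$ are simple. If $m\geq1$, a real eigenfunction with eigenvalue near $2m$ is a multiple of
\[
f=\cos(mt+\alpha)+r,\qquad\mbox{where}\quad|\sin\alpha|\geq\tfrac12,\quad\|r\|_{C^1}\leq C\eps^{3/2}m^{-n-1}.
\]
\end{lem}

\begin{proof}
Write $f=\kappa\cos(mt+\alpha)+r$, with $\kappa\geq0$ and $\hat r(\pm m)=0$. Let $B=\sum_j\jb j^{-n}|\hat f(j)|$. For $|l|\neq m$, the equation $Af=\lambda f$ and~(\ref{k1}) give
\[
|\hat r(l)|\leq\frac{C\eps^{3/2}B}{\jb l^3\,\big||l|-m\big|}.
\]
Summing separately over $|l|\leq m/2$ and $|l|>m/2$,
\[
\sum_l\jb l|\hat r(l)|\leq C\eps^{3/2}B/m .
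\]
Therefore $B\leq\kappa m^{-n}+C\eps^{3/2}B$, and so $B\leq2\kappa m^{-n}$. In particular $\kappa\neq0$. Normalizing $\kappa=1$ gives the bound on $r$.

Next take the $m^{\rm th}$ Fourier coefficient of the equation. By~(\ref{k1}) the contribution of $r$ is $O(\eps^3m^{-n-4})$, so~(\ref{k2}) yields
\[
(\lambda-2m)e^{i\alpha}=i\gamma_me^{-i\alpha}+O(\eps^2m^{-n-3}).
\]
Multiplying by $e^{-i\alpha}$ and taking imaginary parts, we find $|\cos2\alpha|\leq C\eps^{1/2}$. Thus $|\sin\alpha|\geq1/2$. A two-dimensional eigenspace would contain a non-zero real function orthogonal to $\sin mt$, which is now excluded.
\end{proof}

The main step is to connect the maxima of $\cos(mt+\alpha)$ on one side of the curve, with a lower bound large enough to absorb $r$.

\begin{lem}\label{paths}
There are signs $s_m\in\{\pm1\}$ such that the following holds for small $\eps$. Let $m\geq1$, $\sigma\in\{\pm1\}$ and $f_0=\cos(mt+\alpha)$, with $\sigma s_m\sin\alpha\geq1/2$. Then
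\begin{equation}\label{lower}
E_\sigma f_0(z)\geq c\,\eps m^{-n}\min\{1,\,y+1/m\}
\end{equation}
on a connected subset of $\{0\leq y\leq\eps^{-1/2}\}$ which contains the circle $y=\eps^{-1/2}$ and every point $\psi_\sigma(t_0)$ with $f_0(t_0)=1$.
\end{lem}

\begin{proof}
We first treat $m\geq m_0$, where $m_0$ is large and independent of $\eps$. For these $m$ we take $s_m=-1$, so that $-\sigma\sin\alpha\geq1/2$.

\smallskip
\emph{Step 1: a contour integral.}
On $[0,2\pi]$ the map $\psi_\sigma$ agrees with the entire function
\[
\Psi(w)=w+\sigma\eps\sin^n(w/2)+\eps^{3/2}\sin^{n+4}(w/2).
\]
For small $\eps$ this has a holomorphic inverse $\Theta(s)=s+O(\eps)$ on a neighbourhood of the rectangle $[0,2\pi]\times[0,2]$. Since $n\equiv1\pmod4$,
\begin{equation}\label{sides}
\Psi(i\tau)=i(\tau+\beta(\tau)),\qquad\Psi(2\pi+i\tau)=2\pi+i(\tau-\beta(\tau)),
\end{equation}
where $\beta(\tau)=\sigma\eps\sinh^n(\tau/2)+\eps^{3/2}\sinh^{n+4}(\tau/2)$. For $0\leq v\leq2$ we thus have $\Theta(iv)=i\tau_+$ and $\Theta(2\pi+iv)=2\pi+i\tau_-$, with
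\[
v/2\leq\tau_\pm\leq2v,\qquad\tau_--\tau_+=\beta(\tau_+)+\beta(\tau_-).
\]
The function $J(v)=e^{-m\tau_+}-e^{-m\tau_-}$ therefore satisfies
\[
c\,\eps mv^ne^{-2mv}\leq\sigma J(v)\leq C\eps mv^ne^{-mv/2}.
\]
For $H\in\{1/2,2\}$ it follows that
\begin{equation}\label{moments}
c\,\eps m^{-n}\leq\int_0^H\sigma J\,dv\leq C\eps m^{-n},\qquad
\int_0^Hv(1+mv)|J|\,dv\leq C\eps m^{-n-1}.
\end{equation}

As a function of $s$, the kernel
\begin{equation}\label{factor}
P(z,s)=\frac{\sinh y}{2\sin\frac{s-z}2\,\sin\frac{s-\bar z}2}
\end{equation}
has one pole per period in the upper half-plane, at $s=z$, with residue $-i$. Move the contour in~(\ref{pois}) to the other three sides of $[0,2\pi]\times[0,H]$. The mean of $P(z,s)e^{ims}$ over the top side is $0$ if $y<H$ and $e^{imz}$ if $y>H$. Hence
\begin{equation}\label{contour}
E_\sigma e_m(z)=Q(z)+\frac i{2\pi}\int_0^HP(z,iv)J(v)\,dv+R(z),
\end{equation}
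where $Q(z)=e^{im\Theta(z)}$ if $0<y<H$ and $0<x<2\pi$, while $Q(z)=e^{imz}$ if $y>H$, and
\[
R(z)=\frac1{2\pi}\int_{iH}^{2\pi+iH}P(z,s)\big(e^{im\Theta(s)}-e^{ims}\big)\,ds .
\]
Recall that $E_\sigma f_0=\re(e^{i\alpha}E_\sigma e_m)$.

\smallskip
\emph{Step 2: near the curve.}
Let $f_0(t_0)=1$ with $t_0\in[0,2\pi]$. Since $|\sin\alpha|\geq1/2$, the distance from $t_0$ to $\{0,2\pi\}$ is at least $\pi/(6m)$. Consider the path
\[
z=\Psi(t_0+i\tau),\qquad0<\tau\leq1,
\]
which starts at $\psi_\sigma(t_0)$. By~(\ref{sides}) and $\Psi'=1+O(\eps)$, along it $y=\tau(1+O(\eps))$ and $c/m\leq x\leq2\pi-c/m$. Apply~(\ref{contour}) with $H=2$. Then $e^{i\alpha}Q(z)=e^{-m\tau}$. Since $|P|\leq Cy$ on the top side, we also have $|R(z)|\leq C\eps yme^{-m}$.

To estimate the middle term, represent $x$ in $[-\pi,\pi]$ and put $d=|z|$. By~(\ref{factor}), for $0\leq v\leq2$ the modulus $|P(z,iv)|$ is comparable to $y/(|z-iv|\,|z+iv|)$. In particular $P(z,0)$ is comparable to $y/d^2$. For $v\leq d/2$, the logarithmic derivative of $P(z,iv)$ in $v$ is $O(1/d)$. For $v\geq d/2$,
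\[
|P(z,iv)|\leq\frac{Cy}{|x|\,d}\leq Cmv\,P(z,0).
\]
In both cases
\[
|P(z,iv)-P(z,0)|\leq C\,\frac vd\,(1+mv)P(z,0).
\]
Together with~(\ref{moments}) and $-\sigma\sin\alpha\geq1/2$, this gives
\[
E_\sigma f_0(z)\geq e^{-m\tau}+\eps m^{-n}P(z,0)\Big(c_1-\frac{C_1}{md}\Big)-C\eps yme^{-m},
\]
with positive constants $c_1,C_1$.

If $md\geq2C_1/c_1$, we use $P(z,0)\geq cy$. For $m_0$ large the right-hand side is then at least $e^{-m\tau}+c\,\eps m^{-n}y$. This implies~(\ref{lower}), because $e^{-m\tau}\geq e^{-2}$ when $y\leq1/m$.

If $md<2C_1/c_1$, then $e^{-m\tau}$ is bounded below by a positive constant. The other terms are $O(\eps)$, as $d\geq c/m$ and $P(z,0)\leq Cm$. So~(\ref{lower}) holds on the whole path.

\smallskip
\emph{Step 3: away from the curve.}
For $y\geq3/4$ apply~(\ref{contour}) with $H=1/2$. Here $P(z,0)\geq c$, while $P$ and $\partial_sP$ are bounded on $0\leq\im s\leq1/2$. Thus $|R(z)|\leq C\eps me^{-m/4}$ and, for $m_0$ large,~(\ref{moments}) gives
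\begin{equation}\label{deep}
E_\sigma f_0(z)\geq e^{-my}\cos(mx+\alpha)+c\,\eps m^{-n}.
\end{equation}
Continue the path vertically from $\Psi(t_0+i)$ to height $\eps^{-1/2}$. On this segment $|x-t_0|\leq C\eps$, so $\cos(mx+\alpha)\geq1-Cm\eps$. The first term in~(\ref{deep}) is therefore at least $-C\eps me^{-3m/4}$, and~(\ref{lower}) holds for $m_0$ large. It also holds on the circle $y=\eps^{-1/2}$, since
\begin{equation}\label{circle}
\sup_{m\geq1}m^ne^{-m/\sqrt\eps}=o(\eps).
\end{equation}
This proves the lemma for $m\geq m_0$, and fixes $m_0$.

\smallskip
\emph{Step 4: the remaining frequencies.}
For $m<m_0$ let $s_m$ be the sign of $\hat\eta_n(m)$, which is non-zero by~(\ref{coef}). Uniformly in $x$ and $\alpha$,
\[
f_0(\psi_\sigma^{-1}(x))=\cos(mx+\alpha)+\eps\sigma m\,\eta_n(x)\sin(mx+\alpha)+O(\eps^{3/2}).
\]
The coefficient of $\eps$ has mean $\sigma m\hat\eta_n(m)\sin\alpha\geq c$, and its harmonic extension tends to this mean uniformly as $y\to\infty$. So~(\ref{deep}) holds for $y\geq y_1$, with $y_1$ independent of $\eps$.

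On the vertical line through $\psi_\sigma(t_0)$ we have $\cos(mx+\alpha)\geq1/2$. This gives~(\ref{lower}) on that line for $y\geq y_1$, while for $y\leq y_1$ we have $E_\sigma f_0\geq\frac12e^{-m_0y_1}-C\eps$. The circle is covered by~(\ref{deep}) and~(\ref{circle}).
\end{proof}

We can now finish the proof of the theorem. Let $u=u_k$ with $k\geq2$, and let $f=f_0+r$ be its trace, normalized as in Lemma~\ref{trace}. Changing the sign of $u$ adds $\pi$ to $\alpha$, so we may assume $s_m\sin\alpha\geq1/2$. By the $C^1$ bound on $r$, the function $f$ has exactly $2m$ zeros. Each of its $m$ positive arcs contains a maximum of $f_0$, and each of its $m$ negative arcs contains a minimum.

Inside $\Gamma$ we have $u=E_+f_0+E_+r$, and in the collar $u=E_-f_0+E_-r+Sf$. The maximum principle,~(\ref{crude}) and~(\ref{outer}) show that, for $y\leq\eps^{-1/2}$,
\[
|E_\pm r|+|Sf|\leq C\eps^{3/2}m^{-n-1}+C\eps^2m^{-n}y\leq C\eps^{3/2}m^{-n}\min\{1,\,y+1/m\}.
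\]
For small $\eps$, independently of $m$, this is less than the right-hand side of~(\ref{lower}).

Apply Lemma~\ref{paths} to $f_0$ with $\sigma=1$. It shows that all positive arcs lie in one nodal domain of $u$. Apply it again to $-f_0$ with $\sigma=-1$. It shows that all negative arcs lie in one nodal domain, which also contains the circle
\[
\Sigma=F_-(\{y=\eps^{-1/2}\})\subset U .
\]

Every nodal domain $\Omega$ meets $\Gamma$. Otherwise $v=u\mathbf 1_\Omega\in\mathcal V$ would vanish on $\Gamma$, and~(\ref{eig}) would give $\int|\nabla v|^2=0$, hence $v=0$. So $u$ has exactly two nodal domains.

The positive domain meets $\Gamma$ and misses $\Sigma$, so it lies inside $\Sigma$. By the strong maximum principle $u<0$ at all interior points of $M$ outside $\Sigma$, and the nodal set lies in $U$. None of the constants depended on the boundary condition, and the theorem is proved. \qed

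\section{Proof of Corollary~\ref{c2}}

Fix a smooth metric $g$ in the conformal class, and let $\mu$ be given by Theorem~\ref{t1}. Let $\mu_j$ be the sum of $j^{-1}dA_g$ and the mollification of $\mu$ at scale $1/j$ in the coordinate of $U$. Then $\mu_j$ is the area measure of a smooth metric $g_j$ conformal to $g$, and $\mu_j(B(p,\rho))\leq C\rho$ uniformly in $j$, $p$ and $\rho$.

The trace on $\Gamma$ is bounded from $H^{3/4}$ to $L^2(\mu)$, and locally
\[
\|v(\cdot+h)-v\|_{H^{3/4}}\leq C|h|^{1/4}\|v\|_{H^1}.
\]
Since the mollified measure is an average of translates of $\mu$, it follows that
\begin{equation}\label{forms}
\Big|\int v^2d\mu_j-\int v^2d\mu\Big|\leq Cj^{-1/4}\|v\|_{H^1}^2 .
\end{equation}
The form $\int|\nabla v|^2+\int v^2d\mu$ defines an equivalent norm on $H^1(M)$. By~(\ref{forms}), the compact operators on $\mathcal V$ which represent $\int v^2d\mu_j$ with respect to $\int|\nabla v|^2+\int v^2d\mu_j$ converge in norm. Hence, for fixed $k$, the $k^{\rm th}$ eigenvalue of $g_j$ tends to $\lambda_k$ and is eventually simple. The corresponding eigenfunctions $w_j$, suitably normalized, tend to $u=u_k$ in $H^1$.

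The convergence is also uniform. Away from $\Gamma$ this is elliptic regularity. Near $\Gamma$, the function $w_j$ is a harmonic function plus a bounded multiple of the logarithmic potential of $w_j\mu_j|_U$. These potentials are bounded and equicontinuous, by the Cauchy--Schwarz inequality in $L^2(\mu_j)$ and the bound $\mu_j(B(p,\rho))\leq C\rho$.

Let $k\geq2$ and let $\Omega_j$ be any nodal domain of $w_j$. We claim that $\sup_{\Omega_j}|w_j|$ stays bounded away from zero. Suppose that it tends to zero along a subsequence. The zero set of $u$ has no area, since $u$ is a non-zero harmonic function on each side of $\Gamma$. So the $g$-area of $\Omega_j$ tends to zero. Let $v_j$ be $w_j\mathbf 1_{\Omega_j}$ normalized in $L^2(\mu_j)$. Its energy equals the eigenvalue, so $v_j$ is bounded in $H^1$, and hence tends weakly to zero. Compactness of the trace and~(\ref{forms}) then give $\int v_j^2d\mu_j\to0$, a contradiction.

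Suppose now that, along a subsequence, $w_j$ has two nodal domains of the same sign, say positive. By the claim they contain points converging, along a further subsequence, to points of $M$ where $u>0$. These limit points are joined by a path in $\{u>0\}$. For large $j$ the function $w_j$ is positive on a fixed neighbourhood of this path, so the two domains coincide. Thus $w_j$ has exactly two nodal domains for large $j$.

For such $j$ we also have $w_j<0$ on $\Sigma$, so the positive domain lies inside $\Sigma$. The nodal set does too, since $w_j$ changes sign near each interior zero. By Cheng's description of nodal sets~\cite{chen}, it is then a finite planar graph whose singular points have even degree at least four. It has only two faces, so by Euler's formula it is one simple closed curve.

Taking $j$ large enough for all $k\leq N$ and for both boundary conditions completes the proof. \qed

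\end{document}
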